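\documentclass[twoside,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\bX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
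\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\ov}{\overline}

\begin{document}

\title[Odd order twists of $GL(2)$ $L$-functions]{A positive proportion of non-vanishing for odd order twists of $GL(2)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\ge 3$ be odd and let $\pi$ be a tempered cuspidal automorphic representation of $GL(2)$ over a number field containing the $r$-th roots of unity. Assuming the generalized Riemann hypothesis, we prove that $L(1/2,\pi\otimes\chi)\neq0$ for a positive proportion of all Hecke characters $\chi$ of order $r$. We give an application to ranks of elliptic curves in cyclic cubic extensions of $\Q(\sqrt{-3})$.
\end{abstract}

\maketitle

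\section{Introduction}

Let $\pi$ be a cuspidal automorphic representation of $GL(2)$ over a number field $K$. As $\chi$ runs through a natural family of Hecke characters, the central value $L(1/2,\pi\otimes\chi)$ is expected to be almost always non-zero, unless the root number forces it to vanish. The best understood example is the family of quadratic characters. Here S. Friedberg and J. Hoffstein \cite{FH} found infinitely many non-vanishing twists whenever the root numbers allow it. For an elliptic curve over $\Q$, the work of D. R. Heath-Brown \cite{HB2} on low-lying zeros gives a positive proportion under the generalized Riemann hypothesis (GRH).

For characters of a fixed odd order $r\ge3$, vanishing should be rare. C. David, J. Fearnley and H. Kisilevsky \cite{DFK} made precise conjectures to this effect for elliptic curves. For the Hecke $L$-functions $L(s,\chi)$ themselves, positive proportions of non-vanishing are now known over fields with enough roots of unity. We refer to C. David and A. M. G\"ulo\u{g}lu \cite{DG} for a result under GRH, and to C. David, A. de Faveri, A. Dunn and J. Stucky \cite{DDDS} and A. Diaconu, B. Ion, V. Pa\c{s}ol and A. A. Popa \cite{DIPP} for unconditional ones.

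Less is known for $GL(2)$. For $K=\Q(\sqrt{-3})$, B. Brubaker, S. Friedberg and J. Hoffstein \cite{BFH} produced $\gg Q^{1/2-\eps}$ non-vanishing cubic twists with conductor of norm at most $Q$. For higher orders, B. Brubaker, A. Bucur, G. Chinta, S. Frechette and J. Hoffstein \cite{BBCFH} showed that one non-vanishing twist leads to infinitely many. For holomorphic forms over $\Q$, congruences between special values give further results, due to J. Fearnley, H. Kisilevsky and M. Kuwata \cite{FKK} and to D. Kriz and A. C. Nordentoft \cite{KN}. As far as we know, the literature contains no positive proportion result for twists of a general $\pi$ by characters of a given odd order, even under GRH.

The difficulty is that there are $Q^{1+o(1)}$ twists, with conductors of size $Q^2$. The family has unitary symmetry, so an argument by the one level density would need sums over primes of norm beyond $Q^2$. In the first moment, both halves of the approximate functional equation have length $Q$, which is the length at which Poisson summation by itself stops giving a saving. In this paper we get past that length and obtain a positive proportion for every odd order.

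Throughout, $r\geq3$ is odd, $K$ is a number field containing the $r$-th roots of unity, and $\pi$ is a unitary cuspidal automorphic representation of $GL_2(\mathbb A_K)$ which is tempered at every place. For example, $\pi$ may be any cuspidal base change of a holomorphic newform. By GRH we mean the Riemann hypothesis for the functions $L(s,\pi\otimes\chi)$ with $\chi^r=1$. Let $C(Q)$ be the set of primitive Hecke characters of $K$ of order $r$ whose conductor has norm at most $Q$.

\begin{theorem}\label{mainthm}
Assume GRH. There is a constant $c>0$ such that, for all large $Q$,
\[
 \#\{\chi\in C(Q): L(1/2,\pi\otimes\chi)\neq0\}\ge c\,\#C(Q).
\]
This remains true, with a smaller $c$, if on the left we count only those $\chi$ whose local components are trivial at a given finite set of places.
\end{theorem}

The cubic case has the following consequence.

\begin{corollary}\label{rankcor}
Let $E/\Q$ be an elliptic curve with good reduction at $3$, and let $K=\Q(\sqrt{-3})$. Assume GRH for the twists of $L(s,E/K)$ by characters of order dividing $3$. Then $\operatorname{rank}E(M)=\operatorname{rank}E(K)$ for a positive proportion of the cyclic cubic extensions $M/K$, ordered by discriminant.
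\end{corollary}

\begin{proof}
The curve has no complex multiplication by $K$, because its reduction at $3$ is good. Hence the base change $\pi$ of its newform to $K$ is cuspidal. We apply Theorem \ref{mainthm} with $r=3$, asking that $\chi$ be trivial above $3$ and above the primes of bad reduction. We discard the $O(Q^{1/2+\eps})$ characters whose conductor is stable under complex conjugation. For the others, $\varrho=\operatorname{Ind}_K^{\Q}\chi$ is an odd irreducible Artin representation of dimension two. Its conductor is prime to that of $E$, and $L(E,\varrho,1)=L(1/2,\pi\otimes\chi)\ne0$. Under these conditions, \cite[Theorem A]{BDR} states that $\varrho$ does not occur in $E(\ov{\Q})\otimes\mathbb C$. So neither $\chi$ nor $\ov\chi$ occurs in $E(M)\otimes\mathbb C$, where $M$ is the field cut out by $\chi$. Each $M$ comes from two characters, and its relative discriminant is the square of their conductor.
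\end{proof}

Descent gives unconditional results on ranks in many families of cyclic extensions, see A. Smith \cite{Sm}. Theorem \ref{mainthm} concerns the $L$-values themselves, and $\pi$ need not come from geometry.

We deduce Theorem \ref{mainthm} from a twisted first moment. Section \ref{sec:char} introduces a finite set $S$ of primes, the set $I$ of integral ideals prime to $S$, a finite class group $R$ with class map $\fa\mapsto[\fa]$, and power residue characters $\chi_\fa$ for $\fa\in I$. We write $|\fa|$ for the norm of $\fa$ and $L^S(s,\pi)=\sum_{\fn\in I}\lambda(\fn)|\fn|^{-s}$. Put
\[
 \delta=\frac1{8r},\qquad \eta=\frac{\delta}{12r},\qquad h(\fa)=\prod_{\fp\mid\fa}\Big(1+\frac1{|\fp|}\Big)^{-1}.
\]
Let $X$ be large. We call $\fa\in I$ \emph{admissible} if each of its prime factors has exponent between $2$ and $r-1$, and the product $\fr$ of these primes satisfies $|\fr|\le X^{\delta/4}$. The unit ideal is allowed. For such an $\fa$ we set
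\begin{align*}
 \cF&=\{\fc\in I:\ \fc \text{ square-free},\ (\fc,\fa)=1,\ [\fa\fc]=1\},\\
 \cP&=\{\fq\in I:\ \fq\text{ prime},\ [\fq]=1,\ X^{\eta}<|\fq|\le X^{2\eta}\}.
\end{align*}
Fix a non-zero smooth function $\Phi\ge0$ supported in $[1/2,1]$, and define
\[
 w(\fc)=\Phi(|\fc|/X)\,\#\{\fq\in\cP:\fq\mid\fc\}.
\]

\begin{theorem}\label{momentthm}
Assume GRH. Let $\fa$ be admissible and let $\fl\in I$ be prime to $\fa$, with $|\fl|\le X^{\delta}$. Then
\begin{equation}\label{moment}
 \sum_{\fc\in\cF}w(\fc)\chi_\fc(\fl)L^S(\half,\pi\otimes\chi_{\fa\fc})
 =\cW\sum_{\substack{\fn\in I\\ \fn\fl\text{ an $r$-th power}}}\frac{\lambda(\fn)\chi_\fa(\fn)h(\fn\fl)}{|\fn|^{1/2}}+O\big(X^{1-\eta/3}\big),
\end{equation}
where $\cW\asymp h(\fa)X$ does not depend on $\fl$. The implied constants do not depend on $\fa$ or $\fl$.
\end{theorem}

To prove this we split the central value into a sum of length $X^{1+\delta}$ and a dual sum of length at most $X^{1-\delta/2}$. Poisson summation turns the first into sums of $\lambda(\fn)$ against Gauss sums of order $r$. We bound these without metaplectic forms. A second Poisson summation removes the Gauss sums from their mean square over twists, and each twist is repeated many times in that mean square because $\chi_{\fp^r}$ is principal. This way of extracting a saving from a mean square is taken from OpenAI \cite[Section 2]{OAI}, where it is applied to the M\"obius function. We use no result of that paper. The transformation of the mean square goes back to the large sieve inequalities in \cite{HB1,BGL}.

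The dual sum carries the square of a Gauss sum in its root number. The weight $w$ singles out a prime factor of $\fc$, as in the method of I. K\'atai \cite{Ka}. Twisted multiplicativity of the Gauss sum then gives an oscillating bilinear form, as in the work of D. R. Heath-Brown and S. J. Patterson \cite{HBP}. To pass from Theorem \ref{momentthm} to Theorem \ref{mainthm} we use the method of K. Soundararajan \cite{So} and A. J. Harper \cite{Ha}, with a mollifier of the kind found in \cite{RS,LR,DFL}.

We have not tried to compute $c$. The reciprocity law in $K$ is essential to our argument, which therefore does not cover Dirichlet characters over $\Q$.

\subsection{Notations}
Gothic letters denote ideals in $I$ unless stated otherwise, and $\fp,\fq$ are always primes. \newline
$\mu$ is the M\"obius function on ideals and $\nu(\fa)$ is the number of primes dividing $\fa$. \newline
$\widetilde W(s)=\int_0^\infty W(x)x^{s-1}\,dx$ is the Mellin transform. \newline
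$\eps$ is an arbitrarily small positive number, which may change from line to line. \newline
Implied constants may depend on $K,r,\pi,S,\Phi$ and $\eps$, unless we say otherwise.

\section{Preliminaries}

\subsection{Characters of order $r$}\label{sec:char}
Let $S$ be a finite set of primes of $K$ containing the divisors of $r$, of the different and of the conductor of $\pi$. We take it so large that the ring of $S$-integers has class number one. We are free to enlarge $S$.

We use the construction of \cite[Section 1]{FHL}; see also \cite[Section 2]{dF}. It provides a quotient $R$, of exponent dividing $r$, of a ray class group whose modulus is supported on $S$. It also provides for each $\fa\in I$ an id\`ele class character $\chi_\fa$ with $\chi_\fa^r=1$, and the following hold.
\begin{enumerate}
\item[(C1)] We have $\chi_{\fa\fb}=\chi_\fa\chi_\fb$. Outside $S$, the character $\chi_\fp$ ramifies only at $\fp$, and its restriction to the local units there has order $r$.
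\item[(C2)] The components of $\chi_\fa$ at the primes of $S$ depend only on $[\fa]\in R$. They are trivial if $[\fa]=1$.
\item[(C3)] There is a bicharacter $\alpha$ of $R$ such that $\chi_\fa(\fb)=\alpha([\fa],[\fb])\chi_\fb(\fa)$ whenever $(\fa,\fb)=1$.
\end{enumerate}
We put $\chi_\fa(\fb)=0$ if $(\fa,\fb)\ne1$. Then $\chi_\fa(\fb)$ is completely multiplicative in each variable, and (C3) holds for all $\fa,\fb\in I$.

In the rest of the paper, a \emph{character of $I$} is a function
\[
 \xi(\fn)=\xi^*(\fn)\mathbf 1_{(\fn,\fk)=1},
\]
where $\fk\in I$ is square-free and $\xi^*$ is an id\`ele class character of order dividing $r$, unramified outside $S$ and $\fk$. We call $\fk$ the modulus of $\xi$. By the \emph{conductor} of $\xi$ we mean the part $\ff$ of the conductor of $\xi^*$ which is prime to $S$. It divides $\fk$, since the ramification outside $S$ is tame. The components of $\xi^*$ at $S$ lie in a fixed finite set. Those at infinity are trivial, because $K$ is totally complex.

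By (C3), the map $\fu\mapsto\chi_\fu(\fn)$ is a character of $I$. Its conductor is the product of the primes whose exponent in $\fn$ is not divisible by $r$.

\subsection{The Gauss sums}
For $\fp\notin S$ and an id\`ele class character $\varphi$ with $\varphi^r=1$, let $\epsilon_\fp(\varphi)$ be the local root number with respect to the standard additive character. It has modulus one. If $\varphi$ is ramified at $\fp$ and $\varphi'$ is not, then (see \cite[Section 3]{Ta})
\begin{equation}\label{local}
 \epsilon_\fp(\varphi\varphi')=\varphi'(\fp)\epsilon_\fp(\varphi),\qquad \epsilon_\fp(\ov\varphi)=\ov{\epsilon_\fp(\varphi)}.
\end{equation}
The second formula uses $\varphi_\fp(-1)=1$, which holds as $r$ is odd. The normalized Gauss sum is
\[
 g(\fn)=\prod_{\fp\mid\fn}\epsilon_\fp(\chi_\fn)
\]
for square-free $\fn$, and $g(\fn)=0$ otherwise. By \eqref{local}, for all $\fm,\fn\in I$,
\begin{equation}\label{twistmult}
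 g(\fm\fn)=g(\fm)g(\fn)\chi_\fm(\fn)\chi_\fn(\fm).
\end{equation}

We need two functional equations. If $\varphi^r=1$ and $\ff$ is the part of the conductor of $\varphi$ prime to $S$, then
\begin{equation}\label{FE1}
 L^S(s,\varphi)=\Big(\prod_{\fp\mid\ff}\epsilon_\fp(\varphi)\Big)|\ff|^{1/2-s}\gamma_\varphi(s)L^S(1-s,\ov\varphi).
\end{equation}
Here $\gamma_\varphi$ is the product of the local gamma factors at $S$ and at infinity. It depends only on the components of $\varphi$ at $S$. It is holomorphic for $\Re s<1$, with polynomial growth in closed vertical strips of that half-plane.

Next let $\fa$ be admissible and $\fc\in\cF$. The character $\chi_{\fa\fc}$ is trivial at $S$ and has conductor $\fr\fc$. At a prime $\fp\mid\fr\fc$ the representation $\pi_\fp$ is an unramified principal series. The local root number of $\pi\otimes\chi_{\fa\fc}$ there is therefore $\omega(\fp)\epsilon_\fp(\chi_{\fa\fc})^2$, where $\omega$ is the central character of $\pi$. By \cite{JL} and \eqref{local}, the entire function
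\[
 L^S(s,\pi\otimes\chi_{\fa\fc})=\sum_{\fn}\lambda(\fn)\chi_{\fa\fc}(\fn)|\fn|^{-s}
\]
satisfies
\begin{equation}\label{FE2}
 L^S(s,\pi\otimes\chi_{\fa\fc})=c_\fa\,\vartheta(\fc)g(\fc)^2\,|\fr\fc|^{1-2s}\gamma_\pi(s)\,\ov{L^S(1-\ov s,\pi\otimes\chi_{\fa\fc})}.
\end{equation}
Here $|c_\fa|=1$, and $\vartheta(\fc)=\omega(\fc)\chi_\fa(\fc)^2\chi_\fc(\fr)^2$ is completely multiplicative in $\fc$. The function $\gamma_\pi$ depends only on $\pi$ and $S$. As $\pi$ is tempered, it has the same analytic properties as $\gamma_\varphi$.

\subsection{Consequences of GRH}
In this section all lengths of summation and all norms of moduli are bounded by an arbitrary fixed power of $X$. Implied constants may depend on this power. A \emph{weight} is a smooth function $V$ supported in $[1/2,2]$ with $|V|,|V'|,|V''|\le1$. For $N\geq 1/2$, let $\cL(N)$ be the set of sequences
\[
 a(\fn)=\lambda(\fn)\xi(\fn)|\fn|^{-1/2}V(|\fn|/N),
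\]
where $\xi$ is a character of $I$ and $V$ is a weight. Temperedness gives $\lambda(\fn)\ll|\fn|^\eps$. We also set
\[
 \cA(N)=\{\mu^2a:a\in\cL(N)\},\qquad \cB(N)=\{\ov{ag}:a\in\cA(N)\},
\]
and for any finitely supported sequence $a$ we write
\[
 T(a;\fu)=\sum_\fn a(\fn)\chi_\fu(\fn).
\]

\begin{lemma}\label{lindelof}
Assume GRH. If $a\in\cL(N)$ or $a\in\cA(N)$, then $T(a;\fu)\ll X^\eps$.
\end{lemma}

\begin{proof}
We may absorb $\chi_\fu$ into $\xi$. Each of the series $\sum\lambda(\fn)\xi(\fn)|\fn|^{-s}$ and $\sum\mu^2(\fn)\lambda(\fn)\xi(\fn)|\fn|^{-s}$ equals $L(s,\pi\otimes\xi^*)$ times an Euler product which is holomorphic and $O(X^\eps)$ for $\Re s\ge1/2+\eps$. In this region GRH gives $L(s,\pi\otimes\xi^*)\ll (X(1+|s|))^\eps$, see \cite[Theorem 5.19]{IK}. Since $\widetilde V(s)\ll(1+|s|)^{-2}$ in vertical strips, the lemma follows by Mellin inversion.
\end{proof}

For $\fp\notin S$ let $t_m(\fp)$ be the sum of the $m$-th powers of the two Satake parameters of $\pi_\fp$, so that $|t_m(\fp)|\le2$.

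\begin{lemma}\label{logbound}
Assume GRH. Let $\fa$ be admissible, $\fc\in\cF$, $|\fc|\le X$ and $\chi=\chi_{\fa\fc}$. For $y\ge e^2$ put $v_y(x)=x^{-1/\log y}\max(0,1-\log x/\log y)$. Then
\[
 \log|L^S(\half,\pi\otimes\chi)|\le\Re\sum_{\substack{\fp\notin S\\|\fp|\le y}}\ \sum_{m=1}^{2}\frac{t_m(\fp)\chi(\fp)^m}{m|\fp|^{m/2}}v_y(|\fp|^m)+\frac{3\log X}{\log y}+O(1).
\]
\end{lemma}

\begin{proof}
We use the inequality of Soundararajan \cite{So}, in the general form given by V. Chandee \cite[Theorem 2.1]{Ch}, with its free parameter equal to $1$. For an entire $L$-function of bounded degree and analytic conductor $\mathcal Q$ which satisfies GRH and the Ramanujan bounds, and has $\log L(s)=\sum b(n)n^{-s}$, it reads
\[
 \log|L(\half)|\le\Re\sum_{n\le y}\frac{b(n)v_y(n)}{\sqrt n}+\frac{\log \mathcal Q}{\log y}+O(1).
\]
In our case $\mathcal Q\ll|\fr\fc|^2\le X^3$. The primes of $S$ and the prime powers $\fp^m$ with $m\ge3$ contribute $O(1)$.
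\end{proof}

\subsection{Orthogonality}
Let $\bX(\fp)$, $\fp\notin S$, be independent random variables. Each is $0$ with probability $1/(|\fp|+1)$ and is otherwise uniformly distributed on the $r$-th roots of unity. We extend $\bX$ to $I$ by complete multiplicativity. Then $\E\,\bX(\fb)=h(\fb)$ if $\fb$ is an $r$-th power, and $\E\,\bX(\fb)=0$ otherwise.

\begin{lemma}\label{orth}
Let $(\fb,\fa)=1$, and let $F$ be the norm of the conductor of $\fu\mapsto\chi_\fu(\fb)$. There is a constant $c_\Phi>0$, independent of $\fa$ and $\fb$, such that for $U\ge1$
\[
 \sum_{\fc\in\cF}\chi_\fc(\fb)\Phi(|\fc|/U)=c_\Phi h(\fa)U\,\E\,\bX(\fb)+O\big(X^\eps U^{1/2}F^{1/4}\big).
\]
\end{lemma}

\begin{proof}
For $\rho\in\widehat R$ let $\xi_\rho(\fu)=\rho(\fu)\chi_\fu(\fb)\mathbf 1_{(\fu,\fa)=1}$, and write $L(s,\xi)=\sum_{\fu\in I}\xi(\fu)|\fu|^{-s}$. Then
\[
 \sum_{\fc\in\cF}\frac{\chi_\fc(\fb)}{|\fc|^s}=\frac1{\#R}\sum_{\rho\in\widehat R}\rho(\fa)\frac{L(s,\xi_\rho)}{L(2s,\xi_\rho^2)}.
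\]
A term has a pole in $\Re s>1/2$ only if $\fb$ is an $r$-th power and $\rho=1$. The pole is then simple, lies at $s=1$, and has residue a fixed positive multiple of $h(\fa)h(\fb)$. We apply Mellin inversion, move the contour to $\Re s=1/2+\eps$ and use the convexity bound.
\end{proof}

\subsection{Poisson Summation}\label{sec:poisson}
Let $\psi$ be a character of $I$, with modulus $\fk$ and with conductor $\ff$ of norm $F$. Let $W$ be smooth and supported in $[1/4,4]$, with $W^{(j)}\ll_j1$, and let $U\ge1$. We study
\[
 \sum_\fu\psi(\fu)W(|\fu|/U)T(a_1;\fu)\ov{T(a_2;\fu)}.
\]
We call a pair $(\fn_1,\fn_2)$ \emph{diagonal} if the character $\fu\mapsto\psi(\fu)\chi_\fu(\fn_1)\ov{\chi_\fu(\fn_2)}$ has conductor $(1)$. The other pairs contribute
\[
 \Omega(a_1,a_2)=\sum_{(\fn_1,\fn_2)\text{ not diagonal}}a_1(\fn_1)\ov{a_2(\fn_2)}\sum_\fu\psi(\fu)\chi_\fu(\fn_1)\ov{\chi_\fu(\fn_2)}W(|\fu|/U).
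\]

Let $\cC$ be one of the symbols $\cA,\cB$ and let $\cC'$ be the other. The following properties of a sequence $a\in\cC(N)$ come directly from the definitions, (C3) and \eqref{twistmult}.
\begin{enumerate}
\item[(P1)] The product of $a$ with a character of $I$ lies in $\cC(N)$.
\item[(P2)] The sequence $\fm\mapsto a(\fd\fm)$ vanishes if $|\fd|>2N$. Otherwise it is $O(X^\eps|\fd|^{-1/2})$ times a member of $\cC(N/|\fd|)$ supported on ideals prime to $\fd$.
\item[(P3)] If $\Re z$ is bounded, then $a(\fn)(|\fn|/N)^z$ is $O((1+|z|)^2)$ times a member of $\cC(N)$.
\item[(P4)] The sequence $\ov{ag}$ lies in $\cC'(N)$.
\end{enumerate}

\begin{lemma}\label{poisson}
Let $\kappa\in\{0,1\}$. Suppose that for all $H\ge1$, $N\ge1/2$ and $b\in\cC'(N)$,
\begin{equation}\label{hyp}
 \sum_{|\fh|\le H}|T(b;\fh)|^2\ll X^\eps\big(H+\kappa H^{1/r}N^{1-1/r}\big).
\end{equation}
Let $a_i\in\cC(N_i)$, $i=1,2$, be supported on ideals prime to $\fk$, and put $Y=FN_1N_2$. Then
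\[
 \Omega(a_1,a_2)\ll X^\eps\big(Y^{1/2}+\kappa\,Y^{1/(2r)}(U+N_1+N_2)^{1-1/r}\big).
\]
\end{lemma}

\begin{proof}
Write $\fn_i=\fd\fm_i$ with $(\fm_1,\fm_2)=1$, and put $M_i=N_i/|\fd|$. We regard $\psi^*$ as a character of $I$ with modulus $\ff$, and set
\[
 \varphi(\fu)=\psi^*(\fu)\chi_\fu(\fm_1)\ov{\chi_\fu(\fm_2)}.
\]
Both the modulus and the conductor of $\varphi$ are $\ff\fm_1\fm_2$. The inner sum in $\Omega$ is the sum of $\varphi(\fu)W(|\fu|/U)$ over $\fu$ prime to $\fk\fd$. We remove this condition by M\"obius inversion over the $O(X^\eps)$ divisors $\fb$ of $\fk\fd$. This replaces $U$ by $U'=U/|\fb|$ and introduces a factor $\varphi(\fb)$, which we absorb into the coefficients by (P1).

We also fix the classes $[\fm_1]$ and $[\fm_2]$. By (P2), each $\fd$ comes with a factor $O(X^\eps|\fd|^{-1})$. It is therefore enough to prove the stated bound for
\[
 \Omega'=\sum_{\substack{(\fm_1,\fm_2)=1\\ \ff\fm_1\fm_2\ne(1)}}a_1'(\fm_1)\ov{a_2'(\fm_2)}\sum_\fu\varphi(\fu)W(|\fu|/U').
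\]
Here the $\fm_i$ lie in fixed classes, and $a_i'\in\cC(M_i)$ is supported on ideals prime to $\fk$.

By (C3) we have $\varphi^*=\psi^*\rho\,\chi_{\fm_1}\ov{\chi_{\fm_2}}$ with a fixed $\rho\in\widehat R$. By (C2), the function $\gamma=\gamma_{\varphi^*}$ does not depend on $\fm_1$ or $\fm_2$. By \eqref{local}, the products of $\epsilon_\fp(\varphi^*)$ over the primes dividing $\fm_1$, $\fm_2$ and $\ff$ are, respectively,
\begin{gather*}
 g(\fm_1)\,\psi^*\rho(\fm_1)\,\ov{\chi_{\fm_2}(\fm_1)},\qquad
 \ov{g(\fm_2)}\,\psi^*\rho(\fm_2)\,\chi_{\fm_1}(\fm_2),\\
 \chi_{\fm_1}(\ff)\ov{\chi_{\fm_2}(\ff)}\prod_{\fp\mid\ff}\epsilon_\fp(\psi^*\rho).
\end{gather*}
Now $\chi_{\fm_1}(\fm_2)\ov{\chi_{\fm_2}(\fm_1)}=\alpha([\fm_1],[\fm_2])$ is constant. So the root number in \eqref{FE1} splits as
\[
 c_0\,g(\fm_1)\xi_1(\fm_1)\,\ov{g(\fm_2)\xi_2(\fm_2)},
\]
with $|c_0|=1$ and fixed characters $\xi_1,\xi_2$ of $I$.

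Since $\varphi^*$ is non-trivial, $L^S(s,\varphi^*)$ is entire. Mellin inversion and \eqref{FE1} give
\begin{multline}\label{dualsum}
 \sum_\fu\varphi(\fu)W(|\fu|/U')=c_0\,g(\fm_1)\xi_1(\fm_1)\,\ov{g(\fm_2)\xi_2(\fm_2)}\\
 \times\frac1{2\pi i}\int_{(-1)}\widetilde W(s)\gamma(s)(U')^s|\ff\fm_1\fm_2|^{1/2-s}\sum_\fh\frac{\ov{\psi^*(\fh)\chi_\fh(\fm_1)}\chi_\fh(\fm_2)}{|\fh|^{1-s}}\,ds.
\end{multline}
We insert this in $\Omega'$. If $\ff\fm_1\fm_2=(1)$, the right side of \eqref{dualsum} is $O(X^\eps)$, as we see on the line $\Re s=-\eps$. So we may drop the condition $\ff\fm_1\fm_2\ne(1)$. The terms in which $|\fh|$ exceeds a sufficiently large fixed power of $X$ contribute $O(1)$ to $\Omega'$. We divide the remaining terms into $O(\log X)$ ranges $H\le|\fh|<2H$. For each range we move the contour to a line $\Re s=\sigma$ with $0\le\sigma\le1-1/r$, to be chosen below.

The right side of \eqref{dualsum} makes sense even if $(\fm_1,\fm_2)\neq1$. We detect coprimality by the sum of $\mu(\fe)$ over $\fe\mid(\fm_1,\fm_2)$, and the classes by characters of $R$. The variables $\fm_1$ and $\fm_2$ are now separated. By (P1)--(P4), the sum over $\fm_i$ is, up to complex conjugation, a linear combination of $O(1)$ sums $T(b_i;\fh)$ with $b_i\in\cC'(M_i/|\fe|)$. The sequences $b_i$ do not depend on $\fh$, and the coefficients are
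\[
 \ll X^\eps(1+|s|)^2M_i^{1/2-\sigma}|\fe|^{-1/2}.
\]
We apply the Cauchy--Schwarz inequality in $\fh$ and then \eqref{hyp}. The integral over $s$ converges rapidly, and the sum of $|\fe|^{-1}$ is $O(\log X)$. Thus the range $H$ contributes
\begin{multline*}
 \ll X^\eps U^\sigma(FM_1M_2)^{1/2-\sigma}H^{\sigma-1}\\
 \times\Big(H+\kappa H^{\frac12+\frac1{2r}}(M_1+M_2)^{\frac12-\frac1{2r}}+\kappa H^{\frac1r}(M_1M_2)^{\frac12-\frac1{2r}}\Big).
\end{multline*}
We take $\sigma=0$, $\frac12-\frac1{2r}$ or $1-\frac1r$ according as the first, second or third term in the bracket is the largest. In each case the powers of $H$ cancel. Apart from $X^\eps$, we are left with
\begin{gather*}
 (FM_1M_2)^{\frac12},\qquad \kappa(FM_1M_2)^{\frac1{2r}}\big(U(M_1+M_2)\big)^{\frac12-\frac1{2r}}\\
 \text{or}\qquad \kappa F^{\frac1r-\frac12}(M_1M_2)^{\frac1{2r}}U^{1-\frac1r}.
\end{gather*}
All three are within the stated bound.
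\end{proof}

\subsection{Mean square of Gauss sums against Hecke eigenvalues}
We apply Lemma \ref{poisson} first with $\cC=\cB$ and then with $\cC=\cA$.

\begin{lemma}\label{gaussms}
Assume GRH. For $H\ge1$ and $b\in\cB(N)$,
\[
 \sum_{|\fh|\le H}|T(b;\fh)|^2\ll X^\eps\big(H+H^{1/r}N^{1-1/r}\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lindelof}, the bound \eqref{hyp} holds for $\cC'=\cA$ with $\kappa=0$. We use Lemma \ref{poisson} with $\psi=1$ and $a_1=a_2=b$, where $W\ge0$ and $W\geq1$ on $[1,2]$. As $b$ is supported on square-free ideals, the diagonal pairs are those with $\fn_1=\fn_2$. They contribute $O(X^\eps U)$. Summing over dyadic $U\le H$, we get
\begin{equation}\label{firstms}
 \sum_{|\fh|\le H}|T(b;\fh)|^2\ll X^\eps(H+N).
\end{equation}

This proves the lemma for $H\ge N$. Now let $H<N$ and put $L=(N/H)^{1/r}$. For a suitable constant $C_0$, there are $\gg L/\log X$ primes $\fp\notin S$ with $L<|\fp|\le C_0L$. For each of them $\chi_{\fp^r}(\fn)=\mathbf 1_{\fp\nmid\fn}$, so that
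\[
 T(b;\fh)=T(b;\fh\fp^r)+\chi_\fh(\fp)\sum_\fm b(\fp\fm)\chi_\fh(\fm).
\]
We square, sum over $|\fh|\le H$ and average over $\fp$. The ideals $\fh\fp^r$ have norm $O(N)$, and each occurs $O(\log X)$ times. So by \eqref{firstms} the first term contributes $O(X^\eps N/L)$. By (P2) and \eqref{firstms}, the second contributes $O(X^\eps(H+N)/L)$. Since $N/L=H^{1/r}N^{1-1/r}$, the lemma follows.
\end{proof}

\begin{proposition}\label{offdiag}
Assume GRH. Let $\psi,F,W,U$ be as in Section \ref{sec:poisson}. Let $a_i\in\cL(N_i)$ for $i=1,2$, and put $Y=FN_1N_2$. Then
\[
 \Omega(a_1,a_2)\ll X^\eps\big(Y^{1/2}+Y^{1/(2r)}(U+N_1+N_2)^{1-1/r}\big).
\]
\end{proposition}

\begin{proof}
Call a prime exceptional for $(\fn_1,\fn_2)$ if it divides $\fk$, or if its square divides $\fn_1$ or $\fn_2$. Write $\fn_i=\fs_i\fm_i$, where $\fs_i$ is the part of $\fn_i$ supported on exceptional primes. For fixed $\fs_1,\fs_2$, the ideals $\fm_1,\fm_2$ run independently over the square-free ideals prime to $\fk\fs_1\fs_2$. On these ideals, $\fm\mapsto a_i(\fs_i\fm)$ is $O(X^\eps|\fs_i|^{-1/2})$ times a member of $\cA(N_i/|\fs_i|)$.

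We replace $\psi(\fu)$ by $\psi(\fu)\chi_\fu(\fs_1)\ov{\chi_\fu(\fs_2)}$. This does not change which pairs are diagonal. The new conductor has norm at most $F|\fs_1\fs_2|$, so $Y$ does not increase. By Lemma \ref{gaussms}, we may apply Lemma \ref{poisson} with $\cC=\cA$ and $\kappa=1$.

It remains to note that the sum of $|\fs_1\fs_2|^{-1/2}$ over the pairs that occur is $O(X^\eps)$. Indeed, it is bounded by a product over the primes of norm at most $2\max(N_1,N_2)$, with factors $O(1)$ for $\fp\mid\fk$ and $1+O(|\fp|^{-1})$ for $\fp\nmid\fk$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

In this section we assume Theorem \ref{momentthm}, whose proof in Section \ref{sec:moment} is independent of what follows. Let $y_0\ge e^4$ and the integer $J\ge4$ be large constants depending only on $K$ and $r$. We take $S$ to contain all primes of norm at most $y_0$, as well as the finite places prescribed in the theorem. Let $\fa$ be admissible, and write
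\[
 L(\fc)=L^S(\half,\pi\otimes\chi_{\fa\fc}),\qquad \langle f\rangle=\frac1{h(\fa)X}\sum_{\fc\in\cF}f(\fc)\Phi(|\fc|/X).
\]
Note that $h(\fa)\gg X^{-\eps}$. We shall show that, uniformly in $\fa$ and for large $X$,
\begin{equation}\label{goal}
 \#\{\fc\in\cF:\ X/2\le|\fc|\le X,\ L(\fc)\ne0\}\gg h(\fa)X.
\end{equation}

\subsection{The mollifier}
For $j\ge J$ put
\[
 k_j=2^j,\qquad y_j=X^{1/k_j},\qquad \ell_j=\lceil6k_j^{3/4}\rceil,\qquad I_j=\{\fp\notin S:y_{j+1}<|\fp|\le y_j\}.
\]
Let $J^*$ be the least $j\ge J$ with $y_j\le y_0$. For large $X$ we have $J^*>J$ and $y_{J^*}\ge e^2$. For a completely multiplicative function $z$ on $I$, which will be $\chi_\fc$ or $\bX$, we define
\begin{align*}
 P_j(z)&=\sum_{\fp\in I_j}\sum_{m=1}^2\frac{t_m(\fp)\chi_\fa(\fp)^mz(\fp)^m}{m|\fp|^{m/2}},\\
 D_j(z)&=\sum_{\substack{\fp\notin S\\|\fp|\le y_j}}\sum_{m=1}^2\frac{t_m(\fp)\chi_\fa(\fp)^mz(\fp)^m}{m|\fp|^{m/2}}\big(v_{y_j}(|\fp|^m)-1\big).
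\end{align*}
Both vanish for $j=J^*$. The mollifier is
\[
 M(z)=\prod_{J\le j<J^*}M_j(z),\qquad M_j(z)=\sum_{n=0}^{\ell_j}\frac{(-P_j(z))^n}{n!}.
\]
Since $\sum_{n>\ell}x^n/n!\le2^{-\ell}e^{2x}$ for $x\ge0$, we have
\begin{equation}\label{trunc}
 |M_j|\le e^{|P_j|},\qquad |e^{P_j}M_j-1|\le2^{-\ell_j}e^{3|P_j|}.
\end{equation}

We say that a finite sum $G(z)=\sum_{(\fl,\fa)=1}b(\fl)z(\fl)$ has \emph{size at most $B$} if $b(\fl)=0$ for $|\fl|>B$ and $\sum|b(\fl)|\le B$. Such bounds multiply under products. If $y_0$ is large and $j<J^*$, the coefficients of each of $P_j$ and $D_j$ have absolute values summing to at most $y_j-1$. So $P_j$ and $D_j$ have size at most $y_j^2$, and $M_j$ has size at most $y_j^{2\ell_j}$. Now $\sum_{j\ge J}\ell_j/k_j\ll2^{-J/4}$. We may therefore take $J$ so large that every product of distinct $M_j$ has size at most $X^{\eta/4}$.

Let $G$ have size at most $X^{1/8}$. We expand $|G(\chi_\fc)|^2$, write $\ov{\chi_\fc(\fl)}=\chi_\fc(\fl^{r-1})$ and apply Lemma \ref{orth}. The error terms add up to $O(X^{1/4+1/2+1/16+\eps})$. Hence
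\begin{equation}\label{transfer}
 \big\langle|G(\chi_\fc)|^2\big\rangle\ll\E|G(\bX)|^2+1.
\end{equation}

As $r\ge3$, we have $\E\,\bX(\fp)=\E\,\bX(\fp)^2=0$. Thus each of $P_j(\bX)$ and $D_j(\bX)$ is a sum over $\fp$ of independent bounded variables of mean zero. The squares of their bounds have sum $O_K(1)$. This follows from Mertens' estimates, together with the inequality $0\le1-v_y(x)\le\min(1,2\log x/\log y)$ for $x\geq1$. Hoeffding's inequality now gives, for $Z=P_j(\bX)$ or $D_j(\bX)$ and every integer $n\ge1$,
\begin{equation}\label{subgauss}
 \E|Z|^{2n}\le(C_1n)^n,\qquad \E\,e^{4|Z|}\le C_1,
\end{equation}
where $C_1\geq1$ depends only on $K$.

\subsection{Evaluation of the mollified first moment}
We apply Theorem \ref{momentthm} to each term of $M$. The sum over $\fn$ in \eqref{moment} is
\[
 \sum_\fn\lambda(\fn)\chi_\fa(\fn)|\fn|^{-1/2}\,\E\,\bX(\fn\fl),
\]
and it converges absolutely. Put
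\[
 L_\fp=\sum_{m\ge0}\frac{\lambda(\fp^m)\chi_\fa(\fp)^m\bX(\fp)^m}{|\fp|^{m/2}}.
\]
By independence,
\begin{multline}\label{mollfirst}
 \sum_{\fc\in\cF}w(\fc)L(\fc)M(\chi_\fc)\\
 =\cW\prod_{J\le j<J^*}\E\Big(M_j(\bX)\prod_{\fp\in I_j}L_\fp\Big)\prod_{\substack{\fp\notin S\\|\fp|>y_J}}\E L_\fp+O\big(X^{1-\eta/12}\big).
\end{multline}

In this paragraph the implied constants depend only on $K$. We have $\E L_\fp=1+O(|\fp|^{-3/2})$. With $\beta_j=\sum_{\fp\in I_j}|\fp|^{-3/2}$, we also have
\[
 \prod_{\fp\in I_j}L_\fp=\exp\big(P_j(\bX)+O(\beta_j)\big).
\]
By \eqref{trunc} and \eqref{subgauss}, the $j$-th factor in \eqref{mollfirst} is $1+O(\beta_j+2^{-\ell_j})$. So the product of all the factors is $1+O(y_0^{-1/2}+2^{-J})$. We fix $y_0$ and $J$ so large that its modulus is at least $1/2$.

It follows that, for large $X$,
\begin{equation}\label{lower}
 \Big|\sum_{\fc\in\cF}w(\fc)L(\fc)M(\chi_\fc)\Big|\gg h(\fa)X.
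\end{equation}

\subsection{Estimation of the mollified second moment}
We say that an index $j\in[J,J^*]$ is \emph{bad} for $\fc$ if $|P_j(\chi_\fc)|$ or $|D_j(\chi_\fc)|$ exceeds $k_j^{3/4}$. The index $J^*$ is never bad. For $j<J^*$ and $n=k_j/16$, the polynomials $P_j^n$ and $D_j^n$ have size at most $X^{1/8}$. By \eqref{transfer}, \eqref{subgauss} and Markov's inequality,
\begin{equation}\label{bad}
 \langle\mathbf 1_{j\text{ is bad}}\rangle\ll\big(C_1k_j^{-1/2}\big)^{k_j/16}.
\end{equation}
By \eqref{trunc}, \eqref{transfer}, \eqref{subgauss} and independence, we also have
\begin{equation}\label{fourth}
 \Big\langle\prod_{J\le i<j}|M_i(\chi_\fc)|^4\Big\rangle\ll C_1^{\,j}.
\end{equation}

Given $\fc\in\cF$ with $|\fc|\le X$, let $j\in[J,J^*]$ be the least index such that no $i\ge j$ is bad. Lemma \ref{logbound} with $y=y_j$ gives
\[
 \log|L(\fc)|\le\Re\sum_{j\le i<J^*}P_i(\chi_\fc)+\Re D_j(\chi_\fc)+3k_j+O(1).
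\]
For $i\ge j$, the bound \eqref{trunc} shows that $|e^{P_i}M_i|\le1+\exp(-k_i^{3/4})$. The product of these numbers is bounded. Therefore
\[
 |L(\fc)M(\chi_\fc)|\ll e^{4k_j}\prod_{J\le i<j}|M_i(\chi_\fc)|.
\]
If $j=J$, this is $O(1)$. If $j>J$, then $j-1$ is bad. The Cauchy--Schwarz inequality, \eqref{bad} and \eqref{fourth} now give
\begin{equation}\label{upper}
 \big\langle|L(\fc)M(\chi_\fc)|^2\big\rangle\ll1+\sum_{j>J}e^{8k_j}C_1^{\,j/2}\big(C_1k_{j-1}^{-1/2}\big)^{k_{j-1}/32}\ll1.
\end{equation}

An ideal of norm at most $X$ has at most $1/\eta$ prime factors in $\cP$, so $w(\fc)\ll\Phi(|\fc|/X)$. Hence \eqref{goal} follows from \eqref{lower}, \eqref{upper} and the Cauchy--Schwarz inequality.

\subsection{Conclusion}
A Hecke character of order dividing $r$ is determined, up to $O(1)$ choices, by its restrictions to the local units outside $S$. At each ramified prime outside $S$ there are $r-1$ possible restrictions. Thus
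\begin{equation}\label{total}
 \#C(Q)\ll\sum_{|\ff|\le Q}\mu^2(\ff)(r-1)^{\nu(\ff)}\ll Q(\log Q)^{r-2}.
\end{equation}

Let $\fr\in I$ be square-free with $|\fr|\le Q^{\delta/8}$, and put $X=Q/|\fr|\geq Q^{1/2}$. There are $(r-2)^{\nu(\fr)}$ admissible ideals $\fa$ whose prime factors are those of $\fr$. For each of them and each $\fc$ counted in \eqref{goal}, the character $\chi_{\fa\fc}$ has order $r$ and conductor $\fr\fc$, and it is trivial at $S$. By (C1), distinct pairs $(\fa,\fc)$ give distinct characters. The local factors at $S$ are finite and non-zero at $s=1/2$, so $L(1/2,\pi\otimes\chi_{\fa\fc})\neq0$. The number of characters obtained in this way is
\[
 \gg Q\sum_{|\fr|\le Q^{\delta/8}}\frac{\mu^2(\fr)(r-2)^{\nu(\fr)}h(\fr)}{|\fr|}\gg Q(\log Q)^{r-2}.
\]
Here and in \eqref{total} we used the standard mean value estimates for multiplicative functions. Comparison with \eqref{total} proves Theorem \ref{mainthm}.

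\section{Proof of Theorem \ref{momentthm}}\label{sec:moment}

\subsection{Expressions $\Sigma_1$ and $\Sigma_2$}
Fix a smooth function $V_0$ which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The only pole of $\widetilde V_0$ is a simple pole at $0$ with residue $1$, and $\widetilde V_0$ decays rapidly in vertical strips. Put $A=X^{1+\delta}$. We move the integral of $L^S(\half+s,\pi\otimes\chi_{\fa\fc})A^s\widetilde V_0(s)$ from $\Re s=1$ to $\Re s=-1$ and apply \eqref{FE2}. This gives
\begin{multline}\label{afe}
 L^S(\half,\pi\otimes\chi_{\fa\fc})=\sum_\fn\frac{\lambda(\fn)\chi_{\fa\fc}(\fn)}{|\fn|^{1/2}}V_0\Big(\frac{|\fn|}A\Big)\\
 -\frac{c_\fa\vartheta(\fc)g(\fc)^2}{2\pi i}\int_{(-1)}\gamma_\pi(\half+s)\widetilde V_0(s)\sum_\fn\frac{\ov{\lambda(\fn)\chi_{\fa\fc}(\fn)}}{|\fn|^{1/2}}\Big(\frac{A|\fn|}{|\fr\fc|^2}\Big)^sds.
\end{multline}
Let $\Sigma_1$ and $\Sigma_2$ be the contributions of these two terms to the left side of \eqref{moment}. Since every $\fq\in\cP$ has trivial class, we have for any function $f$
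\begin{equation}\label{open}
 \sum_{\fc\in\cF}w(\fc)f(\fc)=\sum_{\substack{\fq\in\cP\\ \fq\nmid\fa}}\ \sum_{\substack{\fc'\in\cF\\ \fq\nmid\fc'}}\Phi(|\fq\fc'|/X)f(\fq\fc').
\end{equation}

\subsection{Evaluation of $\Sigma_1$, the main term}
We first take the terms of $\Sigma_1$ in which $\fb=\fn\fl$ is an $r$-th power. We may assume that $(\fn,\fa)=1$. Put
\[
 \cW=c_\Phi h(\fa)X\sum_{\fq\in\cP}\frac1{|\fq|}.
\]
By the prime ideal theorem for ray classes, the sum over $\fq$ tends to $(\log2)/\#R$. Thus $\cW\asymp h(\fa)X$. Only $O(1)$ primes of $\cP$ divide $\fa\fb$. So \eqref{open} and Lemma \ref{orth} give
\[
 \sum_{\fc\in\cF}w(\fc)\chi_\fc(\fb)=\sum_{\substack{\fq\in\cP\\ \fq\nmid\fa\fb}}\sum_{\fc'\in\cF}\chi_{\fc'}(\fb\fq^r)\Phi(|\fq\fc'|/X)=\cW h(\fb)+O(X^{1-\eta}).
\]

The number of $\fn$ with $|\fn|\le x$ for which $\fn\fl$ is an $r$-th power is $O(x^{1/r})$, uniformly in $\fl$. Hence, for $x\ge1$,
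\begin{equation}\label{powers}
 \sum_{\substack{|\fn|\ge x\\ \fn\fl\text{ an $r$-th power}}}\frac{|\lambda(\fn)|}{|\fn|^{1/2}}\ll x^{-1/6+\eps}.
\end{equation}
We use this with $x=1$ to sum the error terms, and with $x=A$ to remove $V_0$. The terms under consideration therefore give the main term of \eqref{moment}, with an error $O(X^{1-\eta})$.

\subsection{Estimation of $\Sigma_1$, the remainder}
We turn to the terms in which $\fn\fl$ is not an $r$-th power. By a smooth partition of unity, we may replace $V_0(|\fn|/A)$ by $V(|\fn|/N)$, where $V$ is a weight and $N\ll A$. This costs a factor $O(\log X)$.

We apply \eqref{open} and fix $\fq$. We detect the class of $\fc'$ by characters $\rho\in\widehat R$. Then we write $\mu^2(\fc')=\sum_{\fd^2\mid\fc'}\mu(\fd)$ and $\fc'=\fd^2\fu$. For fixed $\fq$, $\rho$ and $\fd$, the sum over $\fu$ and $\fn$ is a bounded multiple of $\Omega(a_1,a_2)$, with
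\begin{gather*}
 \psi(\fu)=\rho(\fu)\chi_\fu(\fl)\mathbf 1_{(\fu,\fa\fq)=1},\qquad W=\Phi,\qquad U=X/|\fq\fd^2|,\\
 a_1(\fn)=\lambda(\fn)\chi_{\fa\fq\fd^2}(\fn)|\fn|^{-1/2}V(|\fn|/N),\qquad a_2(\fn)=\mathbf 1_{\fn=(1)}.
\end{gather*}
Indeed, the pair $(\fn,(1))$ is diagonal exactly when $\fn\fl$ is an $r$-th power. The sequence $a_2$ is a fixed multiple of a member of $\cL(1)$.

Suppose that $|\fd|\le X^\delta$. We have $F\le|\fl|\le X^\delta$, so Proposition \ref{offdiag} applies with $Y\ll X^{1+2\delta}$. It gives
\[
 \Omega(a_1,a_2)\ll X^{\frac12+\delta+\eps}+X^{\frac{1+2\delta}{2r}+(1+\delta)(1-\frac1r)+\eps}\ll X^{1-\frac1{2r}+\delta+\eps}=X^{1-3\delta+\eps}.
\]
There are $O(X^{2\eta+\delta})$ such pairs $(\fq,\fd)$, so together they contribute $O(X^{1-\delta})$.

For $|\fd|>X^\delta$ we use GRH directly, as is done for large square divisors in \cite[Section 3]{GZ}. By Lemma \ref{lindelof} and \eqref{powers}, the sum over $\fn$ is $O(X^\eps)$ for every $\fu$. These terms contribute
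\[
 \ll X^\eps\sum_{\fq\in\cP}\sum_{|\fd|>X^\delta}\frac X{|\fq\fd^2|}\ll X^{1-\delta+\eps}.
\]
We conclude that $\Sigma_1$ equals the main term of \eqref{moment} plus $O(X^{1-\eta})$.

\subsection{Estimation of $\Sigma_2$}
We apply a smooth dyadic partition of unity to the second sum over $\fn$ in \eqref{afe}. For $|\fc|\le X$ we have $|\fr\fc|^2/A\le X^{1-\delta/2}$. Moving the contour far to the left, we see that the pieces with $|\fn|\asymp N>X^{1-\delta/2+\eps}$ contribute $O(1)$ to $\Sigma_2$.

For the other pieces we move the contour to $\Re s=-\eps$. There the sum over $\fn$ equals $|\fc|^{-2s}\,\ov{T(a;\fc)}$, for some $a\in\cL(N)$ depending on $s$, times a factor $O(X^\eps(1+|s|)^2)$ which is independent of $\fc$. The function $\gamma_\pi(\half+s)\widetilde V_0(s)$ decays rapidly. So it suffices to bound, uniformly in $s$ and $a$,
\[
 \sum_{\fc\in\cF}w(\fc)\chi_\fc(\fl)\vartheta(\fc)|\fc|^{-2s}g(\fc)^2\,\ov{T(a;\fc)}.
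\]

We apply \eqref{open}. Let $\Sigma_2(P)$ be the part with $P<|\fq|\le2P$, where $X^\eta\le P\le X^{2\eta}$. Since $[\fq]=1$, it follows from \eqref{twistmult} and (C3) that
\[
 g(\fq\fc')^2=g(\fq)^2g(\fc')^2\chi_\fq(\fc')^4.
\]
This vanishes if $\fq\mid\fc'$, so the condition $\fq\nmid\fc'$ may be dropped. The factor $\chi_\fc(\fl)\vartheta(\fc)|\fc|^{-2s}$ is completely multiplicative in $\fc$. We use the Cauchy--Schwarz inequality in $\fc'$ and then extend the sum to all ideals $\fu\in I$. For certain numbers $b_\fq\ll X^\eps$, supported on the primes of $\cP$ with $P<|\fq|\le2P$, we obtain
\begin{equation}\label{cauchy}
\begin{split}
 |\Sigma_2(P)|^2&\ll\frac{X^{1+\eps}}P\sum_\fu\Big|\sum_\fq b_\fq\Phi(|\fq\fu|/X)\chi_\fq(\fu)^4\,\ov{T(a;\fq\fu)}\Big|^2\\
 &\ll\frac{X^{1+\eps}}P\sum_{\fq,\fq'}|\Delta(\fq,\fq')|,
\end{split}
\end{equation}
where
\[
 \Delta(\fq,\fq')=\sum_\fu\chi_\fq(\fu)^4\,\ov{\chi_{\fq'}(\fu)}^{\,4}\,\Phi\Big(\frac{|\fq\fu|}X\Big)\Phi\Big(\frac{|\fq'\fu|}X\Big)T(a\chi_{\fq'};\fu)\ov{T(a\chi_\fq;\fu)}.
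\]

Lemma \ref{lindelof} gives $\Delta(\fq,\fq)\ll X^{1+\eps}/P$. For $\fq\ne\fq'$, the sum $\Delta(\fq,\fq')$ has the form studied in Section \ref{sec:poisson}, with
\[
 \psi=\chi_\fq^4\,\ov{\chi_{\fq'}}^{\,4},\qquad F\le4P^2,\qquad U=X/P,\qquad W(x)=\Phi(x|\fq|/P)\Phi(x|\fq'|/P).
\]

Consider a diagonal pair $(\fn_1,\fn_2)$. At each prime other than $\fq$ and $\fq'$, the exponents of $\fn_1$ and $\fn_2$ are congruent modulo $r$. At $\fq$ and at $\fq'$ they are not, because $r\nmid4$. In particular $\fq\fq'\mid\fn_1\fn_2$. So the sum of $|\fn_1\fn_2|^{-1/2}$ over the diagonal pairs is bounded by an Euler product over $|\fp|\le X$. Its factors at $\fq$ and $\fq'$ are $O(P^{-1/2})$, and the others are $1+O(|\fp|^{-1})$. Hence the diagonal pairs contribute $O(X^{1+\eps}P^{-2})$ to $\Delta(\fq,\fq')$.

For the remaining pairs we use Proposition \ref{offdiag} with $Y\ll P^2X^{2-\delta+\eps}$. They contribute
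\[
 \ll X^\eps\big(PX^{1-\delta/2}+P^{1/r}X^{1-\delta/(2r)}\big)\ll PX^{1-\delta/(2r)+\eps}.
\]
There are $O(P)$ primes $\fq$, and $P^3\le X^{6\eta}=X^{\delta/(2r)}$. Therefore
\[
 \sum_{\fq,\fq'}|\Delta(\fq,\fq')|\ll X^{1+\eps}\big(1+P^3X^{-\delta/(2r)}\big)\ll X^{1+\eps}.
\]
By \eqref{cauchy}, it follows that $\Sigma_2(P)\ll X^{1+\eps}P^{-1/2}$.

\subsection{Conclusion}
Summing over the dyadic values of $P\ge X^\eta$ and of $N$, we find that $\Sigma_2\ll X^{1-\eta/2+\eps}$. Together with the evaluation of $\Sigma_1$, this proves Theorem \ref{momentthm}.

\end{document}
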